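\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
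\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ant}{\operatorname{ant}}
\newcommand{\red}{\operatorname{red}}
\DeclareMathOperator{\Spec}{Spec}

\title{Algebraic stacks of finite Rouquier dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which quasi-separated algebraic stacks of finite type over a field have a strongly generated bounded derived category of coherent sheaves. The characteristic, the singularities and the stabilizers are arbitrary, and the diagonal need not be separated. The criterion has two parts: the stabilizers have finite affinization, and limits of their identity components only meet components whose order is a power of the characteristic exponent. We also determine exactly when there is a classical generator.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separated scheme of finite type over a field. Then $\Db(X)$ has a strong generator: one object builds all the others in a bounded number of steps. This comes from work of Bondal--Van den Bergh, Rouquier, Neeman and Aoki \cite{BvdB,Rou,Nee,Aok}. For algebraic stacks the statement is false, as $B\mathbb{G}_m$ shows, and deciding when strong or classical generators exist is singled out as a central problem in \cite[\S1.1]{LP}. We solve both problems for stacks of finite type over a field.

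Fix a field $k$ of characteristic exponent $p$, so that $p=1$ in characteristic zero. The \textbf{affinization} of an algebraic group $G$ is $G^{\aff}=\Spec\Gamma(G,\cO_G)$. A geometric point of the inertia stack $I_\cX$ is a pair $(x,\gamma)$, where $\gamma$ is a point of the stabilizer $G_x$. Let $I^0_\cX\subseteq|I_\cX|$ be the locus where $\gamma$ lies in the identity component $G_x^0$.

\begin{introthm}\label{thmA}
Let $\cX$ be a quasi-separated algebraic stack of finite type over $k$. Then $\Db(\cX)$ has a strong generator if and only if both of the following hold:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $G_x^{\aff}$ is finite for every geometric point $x$ of $\cX$;
\item\label{S2} for every $(x,\gamma)$ in the closure of $I^0_\cX$, the order of $\gamma$ in $\pi_0(G_x)$ is a power of $p$.
\end{enumerate}
\end{introthm}

In characteristic zero, \ref{S2} says that $I^0_\cX$ is closed. This condition cannot be read off from the individual stabilizers. For instance, there is a smooth Deligne--Mumford curve, with a single non-trivial stabilizer $\mathbf{Z}/m$, whose Rouquier dimension is finite exactly when $m$ is a power of $p$ (Example \ref{ex:doubled}). Thus the wild members of this family are the well-behaved ones. For classical generators the answer is pointwise.

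\begin{introthm}\label{thmB}
Let $\cX$ be a quasi-separated algebraic stack of finite type over $k$. Then $\Db(\cX)$ has a classical generator if and only if no $G_x^{\aff}$ contains a copy of $\mathbb{G}_m$.
\end{introthm}

Here are some consequences of Theorem \ref{thmA}.

\begin{introcor}\label{corC}
Let $\cX$ be a quasi-separated algebraic stack of finite type over $k$.
\begin{enumerate}
\item If $k$ has characteristic zero and $\cX$ has affine stabilizers, then $\Db(\cX)$ has a strong generator if and only if $\cX$ is Deligne--Mumford with separated diagonal.
\item If $\cX$ is separated, then $\Db(\cX)$ has a strong generator.
\item The existence of a strong generator is inherited by closed substacks and by finite products. It is unaffected, in both directions, by arbitrary extensions of $k$.
\end{enumerate}
\end{introcor}

The closest earlier results give sufficient conditions for stacks with finite stabilizers. Strong generators were constructed for separated tame stacks in \cite[Theorem B.1]{HP}, and for concentrated stacks with finite diagonal in \cite{DLM}; bounds in the smooth case are given in \cite{LP}. The main theorem of \cite{ELS} covers stacks over a perfect field with a finite flat cover by an affine scheme. Classical generators for stacks are studied in \cite{DLMP}. Our starting point is the paper of Hall, Lamarche, Lank and Peng \cite{HLLP}, which shows that generation descends along proper surjections of concentrated stacks and studies it under extensions of a perfect field. We are not aware of an earlier appearance of \ref{S2}, or of a criterion that allows infinite stabilizers.

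The stacks in our theorems need not be concentrated, and may have no non-zero compact objects \cite{HNR}. So approximation by compact complexes is not available, and we assume no supply of perfect complexes. To prove that \ref{S1} is necessary, we let a free group act on a Koszul complex on a formal chart. For \ref{S2}, we test an automorphism against idempotent functions on infinitesimal neighborhoods. For sufficiency, a rigidity lemma and the reduced fiber theorem replace $\cX$ by a gerbe over a stack that is quasi-finite over a projective variety. We then resolve the relative diagonal of this gerbe.

Section \ref{sec:prelim} collects facts on generation and on algebraic groups. Sections \ref{sec:stab} and \ref{sec:inertia} prove that our conditions are necessary. Section \ref{sec:qf} treats stacks that are quasi-finite over a projective variety. Section \ref{sec:dev} carries out the d\'evissage, proves the results above, and gives examples.

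\begin{remark}
Our arguments decide whether the Rouquier dimension is finite; they do not compute it. We also do not treat stacks of mixed characteristic.
\end{remark}

\subsection{Conventions}
A \textbf{stack} is a quasi-separated algebraic stack of finite type over $k$, in the sense of \cite{Sta}. Group algebraic spaces are quasi-separated and of finite type. We use the following facts freely.
\begin{itemize}
\item A quasi-coherent sheaf on a stack is the union of its coherent subsheaves \cite[15.4]{LMB}.
\item On $\Dqc^+$, derived pushforward satisfies flat base change and commutes with filtered colimits that are uniformly bounded below. Representable morphisms have finite cohomological dimension and satisfy the projection formula \cite[\S\S1, 2, 4]{HR17}.
\item If $\cU\subseteq\cX$ is open, then $\Db(\cU)$ is the Verdier quotient of $\Db(\cX)$ by the complexes supported on the complement \cite[Proposition B.1]{HLLP}.
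\item A reduced stack has a dense open substack that is a gerbe over a scheme, and gerbes are smooth over their base \cite{Sta}.
\item If $\Omega$ is algebraically closed and $x\in\cX(\Omega)$, then $BG_x\to\cX_\Omega$ is an immersion. Indeed, its image is a constructible point, hence locally closed, and the previous fact applies to it.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Generation}
As usual, $\langle G\rangle_1$ consists of the retracts of finite sums of shifts of $G$, and $\langle G\rangle_{n+1}$ of the retracts of extensions of objects of $\langle G\rangle_n$ and $\langle G\rangle_1$. The object $G$ is a \textbf{classical generator} if every object lies in some $\langle G\rangle_n$. It is a \textbf{strong generator} if one $n$ serves for all objects. A generator of $\Db(\cX)$, of either kind, may be replaced by the sum of its cohomology sheaves.

Let $G\in\Db(\cX)$ and $M\in\Dqc(\cX)$. Write $\ell_G(M)$ for the least $n\leq\infty$ such that every morphism $E\to M$ with $E\in\Db(\cX)$ factors through an object of $\langle G\rangle_n$, with the value $\infty$ if there is no finite such $n$. Define $\ell^G(M)$ in the same way, using morphisms $M\to E$. For $M\in\Db(\cX)$, either number is at most $n$ exactly when $M\in\langle G\rangle_n$. The next lemma is a standard argument \cite[\S2.2]{BvdB}.

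\begin{lemma}\label{lem:subadd}
The functions $\ell_G$ and $\ell^G$ are subadditive on distinguished triangles. An upper bound for either is preserved by shifts, finite sums and retracts.
\end{lemma}

\begin{proof}
Let $M'\to M\to M''$ be a triangle, and let $E\to M$ be given with $E\in\Db(\cX)$. Factor $E\to M''$ through $E''\in\langle G\rangle_{n''}$, and let $E_1$ be the fiber of $E\to E''$. Factor an induced map $E_1\to M'$ through $E'\in\langle G\rangle_{n'}$. Then $E\to M$ factors through the homotopy pushout of $E'\leftarrow E_1\to E$, which is an extension of $E''$ by $E'$. The proof for $\ell^G$ is dual, and the last assertion is clear.
\end{proof}

\begin{lemma}\label{lem:colim}
Let $\Phi\colon\Dqc(\cY)\to\Dqc(\cX)$ be a composite of flat pullbacks, pushforwards along closed immersions, and tensor products with perfect complexes. If $\Db(\cY)=\langle G\rangle_n$, then $\ell_{\Phi G}(\Phi M)\leq n$ for all $M\in\Dqc^+(\cY)$.
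\end{lemma}

\begin{proof}
Work in the usual $\infty$-categorical enhancement. The objects of $\Db(\cY)\cap\Dqc^{\geq a}(\cY)$ are compact in $\Dqc^{\geq a}(\cY)$ and are closed under finite colimits there. They generate it under colimits, as one sees from Postnikov truncations and coherent subsheaves. So $M$ is a filtered colimit of objects $M_i\in\Db(\cY)$ that are uniformly bounded below. The $\Phi M_i$ are uniformly bounded below and have colimit $\Phi M$. Hence any map from a bounded coherent complex to $\Phi M$ factors through some $\Phi M_i\in\langle\Phi G\rangle_n$.
\end{proof}

The following form of descent does not require concentrated stacks. The idea is that of \cite{Nee,Aok,DL} and \cite[\S6]{HLLP}.

\begin{lemma}\label{lem:descent}
Let $f\colon\cY\to\cX$ be proper and representable. Suppose that $\cO_\cX$ lies in the thick subcategory generated by $\RR f_*\Db(\cY)$. If $\Db(\cY)$ has a strong generator, then so does $\Db(\cX)$.
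\end{lemma}

\begin{proof}
Write $\Db(\cY)=\langle G\rangle_n$, and choose $F\in\Db(\cY)$ with $\cO_\cX\in\langle\RR f_*F\rangle_m$. Let $E\in\Db(\cX)$. By the projection formula, $E\in\langle\RR f_*N\rangle_m$, where $N=F\otimes^{\mathbb{L}}\mathbb{L}f^*E$ is bounded above with coherent cohomology. As $f$ has finite cohomological dimension, a map from $\RR f_*N$ to a bounded complex factors through $\RR f_*\tau^{\geq a}N$ for $a\ll0$. Thus $\ell^{\RR f_*G}(\RR f_*N)\leq n$, and $E\in\langle\RR f_*G\rangle_{mn}$ by Lemma \ref{lem:subadd}.
\end{proof}

\begin{lemma}\label{lem:closure}
If $\Db(\cX_{\bar k})$ has a strong generator, then so does $\Db(\cX)$.
\end{lemma}

\begin{proof}
Let $w\colon\cX_{\bar k}\to\cX$ be the projection, and write $\Db(\cX_{\bar k})=\langle G\rangle_n$ with $G$ a coherent sheaf. Since $G$ is defined over a finite extension of $k$, the sheaf $w_*G$ is a direct sum of copies of one coherent sheaf $G_0$. So $\ell_{G_0}(w_*G)\leq1$. Any $E\in\Db(\cX)$ is a retract of $w_*w^*E\in\langle w_*G\rangle_n$, and therefore lies in $\langle G_0\rangle_n$.
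\end{proof}

\subsection{Algebraic groups and inertia}
Let $G$ be an algebraic group over a field, not necessarily smooth. Then $G^{\aff}$ is an affine algebraic group, and $G\to G^{\aff}$ is a faithfully flat homomorphism through which all linear representations factor. Its kernel $G^{\ant}$ is smooth, connected and \textbf{anti-affine}, meaning that its regular functions are constant. These constructions commute with field extension \cite[III.3.8]{DG}. Over an algebraically closed field, $G^{\aff}$ is finite if and only if $G^{\ant}=G^0_{\red}$.

The subset $I^0_\cX$ is constructible. Indeed, on a chart, the identity component of a generic fiber spreads out, and one concludes by Noetherian induction. In the same way, the orders of the groups $\pi_0(G_x)$ are bounded.

\begin{lemma}\label{lem:inherit}
Conditions \ref{S1} and \ref{S2} are unaffected by extensions of $k$. Suppose $\cX$ satisfies them, $Y$ is a scheme of finite type over $k$, and $\cX'\to\cX\times Y$ is finite. Then $\cX'$ satisfies them, and $\cX'\to\cX$ preserves the dimensions of stabilizers.
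\end{lemma}

\begin{proof}
An extension of the ground field induces an open surjection on inertia stacks, so closures commute with preimages. This gives the first claim. For the second, let $x'\mapsto x$. Then $G_{x'}$ is a closed subgroup of $G_x$ with finite quotient. So the two groups have the same reduced identity component, and $\pi_0(G_{x'})$ injects into $\pi_0(G_x)$. Finally, the closure of $I^0_{\cX'}$ maps into the closure of $I^0_\cX$.
\end{proof}

\section{Obstructions from stabilizers}\label{sec:stab}

Over a local ring, levels can be bounded below by Loewy lengths of Koszul homology; see \cite{ABIM}. A Koszul complex on a chart need not descend to the stack. It can, however, be made equivariant for one automorphism at a time, and this is enough.

\begin{lemma}\label{lem:koszul}
Let $\Omega$ be algebraically closed and $x\in\cX(\Omega)$. If $\Db(\cX)$ has a classical generator, then the group algebra $\Omega[G_x(\Omega)]$ has a two-sided ideal $J$ of finite codimension that acts nilpotently on each finite-dimensional representation of $G_x$. If there is a strong generator, then a fixed power of $J$ annihilates all these representations.
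\end{lemma}

\begin{proof}
Choose a smooth morphism $U\to\cX_\Omega$ from an affine scheme and $u\in U(\Omega)$ over $x$. Set $A=\widehat\cO_{U,u}$, and let $a\colon\Spec A\to\cX$ be the resulting flat morphism. Let $s,t\colon R\to U$ be the projections of $R=U\times_{\cX_\Omega}U$.

An element $\gamma\in G_x(\Omega)$ is a point of $R$ at which $s$ and $t$ are smooth of the same relative dimension $d$. As $\Omega$ is infinite, there are $f_1,\dots,f_d$ in the maximal ideal of $\widehat\cO_{R,\gamma}$ that restrict to regular systems of parameters on both $s^{-1}(u)$ and $t^{-1}(u)$. Both $s$ and $t$ then identify $\widehat\cO_{R,\gamma}/(f_1,\dots,f_d)$ with $A$. This gives an $\Omega$-automorphism $\sigma_\gamma$ of $\Spec A$, together with an isomorphism $a\sigma_\gamma\cong a$ that restricts to $\gamma$ at the closed point.

Let $K$ be the Koszul complex on a minimal generating set of the maximal ideal of $A$. Two such sets differ by an invertible matrix. So we may choose isomorphisms $\sigma_\gamma^*K\cong K$ inducing the identity on $H^0(K)=\Omega$. These choices give natural automorphisms, compatible with shifts, of the finite-dimensional vector spaces
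\[
h(E)=\bigoplus_iH^i(a^*E\otimes_AK),\qquad E\in\Db(\cX).
\]
So $h$ is a cohomological functor to representations of the free group $\mathbb{F}$ on the set $G_x(\Omega)$. If $E$ is a sheaf, then the summand with $i=0$ is the fiber $x^*E$, with its natural action.

Let $G$ be a generator, and let $\tilde J\subseteq\Omega[\mathbb{F}]$ be the annihilator of $h(G)$. It has finite codimension, and $\tilde J^nh(E)=0$ for $E\in\langle G\rangle_n$. Let $J$ be its image in $\Omega[G_x(\Omega)]$. It remains to see that any finite-dimensional representation $V$ of $G_x$ is a quotient of $x^*E$ for a coherent sheaf $E$. The morphism $\iota\colon BG_x\to\cX$ is quasi-affine, so $\iota^*\iota_*V\to V$ is surjective. Take for $E$ a large coherent subsheaf of $\iota_*V$.
\end{proof}

\begin{proposition}\label{prop:S1}
If $\Db(\cX)$ has a classical generator, then no $G_x^{\aff}$ contains $\mathbb{G}_m$. If it has a strong generator, then \ref{S1} holds.
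\end{proposition}

\begin{proof}
Put $H=G_x^{\aff}$, and replace $J$ by its image in $\Omega[H(\Omega)]$. By Lemma \ref{lem:koszul}, only finitely many simple $H(\Omega)$-modules occur in finite-dimensional representations of $H$. If $\mathbb{G}_m\subseteq H$, then only finitely many characters of $\Omega^\times$ could occur in $\Gamma(H,\cO_H)$. But this representation surjects onto $\Omega[t^{\pm1}]$, so it contains all the distinct characters $t^m$.

Now suppose that there is a strong generator. The algebra $\Omega[H(\Omega)]$ acts faithfully on $\Gamma(H,\cO_H)$, so $J$ is nilpotent. If $\dim H>0$, then $H$ contains $\mathbb{G}_a$, because it contains no $\mathbb{G}_m$. Hence $\Omega[\mathbb{G}_a(\Omega)]$ has a nilpotent ideal of finite codimension. In characteristic zero this algebra is an infinite-dimensional domain, which is a contradiction. Otherwise it is $\Omega[z_i]/(z_i^p)$ in infinitely many variables. An ideal of finite codimension contains arbitrarily many non-zero linear forms in disjoint sets of variables. Their product is non-zero, which is again a contradiction.
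\end{proof}

\section{Obstructions from specialization}\label{sec:inertia}

We begin with a version for groupoids of the classical rigidity lemma; compare \cite[\S1]{Bri} for anti-affine varieties.

\begin{lemma}\label{lem:rigid}
Let $k$ be algebraically closed, and let $\cX$ be an irreducible stack satisfying \ref{S1}. Then all stabilizers of $\cX$ have the same dimension.
\end{lemma}

\begin{proof}
The dimension of the stabilizer is upper semicontinuous. So it suffices to show that the generic stabilizer has dimension at least $g=\dim G_x$, for any $x\in\cX(k)$.

Take a smooth affine chart $U_0\to\cX$ and a $k$-point $u$ over $x$. The orbit $O=U_0\times_\cX BG_x$ is a smooth locally closed subscheme of $U_0$. Cut $U_0$ by lifts of a regular system of parameters of $O$ at $u$. These form a regular sequence on the fiber $U_0\times_\cX\Spec k$, which is a $G_x$-torsor over $O$. By the slicing criterion for flatness, we obtain after shrinking a flat morphism $U\to\cX$ from an affine scheme, with fibers of pure dimension $g$, such that $U\times_\cX BG_x=\{u\}$ as schemes. Put $R=U\times_\cX U$, with projections $s,t$. Then $s$ is flat and $s^{-1}(u)=G_x$.

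Let $(A,\fm)$ be the completed local ring of $U$ at $u$, and set
\[
B=\varprojlim_n\Gamma(R\times_{s,U}\Spec A/\fm^n,\cO).
\]
Filter $B$ by the kernels of the projections to the terms of this limit. By flatness, $\operatorname{gr}B$ embeds in $\operatorname{gr}_\fm A\otimes_k\Gamma(G_x,\cO)$, which is a finite $\operatorname{gr}_\fm A$-module by \ref{S1}. Hence $B$ is a finite $A$-algebra.

Let $e\in R(k)$ be the identity of $u$, and let $T$ be the fiber of $\Spec\widehat\cO_{R,e}\to\Spec A$ over a minimal prime. The stabilizer group in $R$ is cut out by the functions $t^*f-s^*f$ with $f\in\Gamma(U,\cO_U)$. Their images in $\widehat\cO_{R,e}$ come from $B$, and the fibers of $\Spec B\to\Spec A$ are discrete. So their common zero set in $T$ is open. It is non-empty, since it meets the identity section. It therefore contains a minimal prime of $\widehat\cO_{R,e}$. Thus the stabilizer group contains a generic point of $R$. This is a generic point of $s^{-1}(u')$ for a generic point $u'$ of $U$. Since $s^{-1}(u')$ has pure dimension $g$, the stabilizer of $u'$ has dimension at least $g$.
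\end{proof}

\begin{proposition}\label{prop:S2}
If $\Db(\cX)$ has a strong generator, then \ref{S2} holds.
\end{proposition}

\begin{proof}
Condition \ref{S1} holds by Proposition \ref{prop:S1}. Write $\Db(\cX)=\langle F\rangle_m$ with $F$ a coherent sheaf. Taking cohomology sheaves, we find:
\begin{equation}\label{eq:filt}
\parbox{0.8\textwidth}{every coherent sheaf has a filtration of length $m$ whose graded pieces are subquotients of finite sums of copies of $F$.}
\end{equation}
Every coherent sheaf on $\cX_{\bar k}$ is a quotient of one pulled back from $\cX$, so \eqref{eq:filt} passes to $\cX_{\bar k}$. We will use only \ref{S1} and \eqref{eq:filt}, and may therefore assume $k=\bar k$. The locus in $|I_\cX|$ where \ref{S2} fails is constructible. So it suffices to consider a $k$-point $(x,\gamma)$ in the closure of $I^0_\cX$.

\emph{Step 1: spreading out $\gamma$.} Let $U\to\cX$ be a smooth affine cover, with stabilizer group $G_U\to U$, and let $u\in U(k)$ lie over $x$. For an irreducible component $U'$ of $U$, let $N_{U'}\subseteq G_U$ be the closure of the identity component of the fiber at the generic point of $U'$. It contains the identity section over $U'$. By Lemma \ref{lem:rigid}, the fibers of $G_U$ over $U'$ all have the same dimension $g$. The fibers of $N_{U'}$ have dimension at least $g$ at the identity, so $N_{U'}$ contains the identity component of every fiber over $U'$. It follows that $(u,\gamma)$ lies in some $N_{U'}$.

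Let $\cZ$ be the reduced irreducible component of $\cX$ dominated by this $U'$. Replace $U$ by the reduced scheme $U\times_\cX\cZ$. Cut an affine \'etale neighborhood of $(u,\gamma)$ in $N_{U'}$ by $g$ functions that isolate this point in its fiber. Take an irreducible component through the point, and shrink it. We obtain an integral affine scheme $V$, quasi-finite over $U'$ and of dimension at least $\dim U'$, hence dominant over $U'$. The morphism $v\colon V\to\cZ$ carries an automorphism $\theta$. This equals $\gamma$ at a point $v_0\in V(k)$ over $u$, and lies in the identity component at the generic point.

\emph{Step 2: there are $0\neq c\in\Gamma(V,\cO_V)$ and $n$ such that $c^n(\theta-1)^n$ annihilates $v^*M$ for every quasi-coherent $\cO_\cZ$-module $M$.} Here $v^*$ is the underived pullback, and we may assume that $M$ is coherent.

Filter $F$ by powers of the ideal of $\cZ$, and then by torsion. Each piece of the resulting finite filtration is either a torsion-free $\cO_\cZ$-module or vanishes at the generic point of $\cZ$. By \eqref{eq:filt}, there are an integer $n$ and a non-zero ideal $\mathcal{J}\subseteq\cO_\cZ$, independent of $M$, such that $M$ has a filtration of length $n$ with pieces of two kinds: modules killed by $\mathcal{J}$, and quotients of torsion-free $\cO_\cZ$-modules. As $v^*$ is right exact, it suffices to find one $c$ such that $c(\theta-1)$ kills $v^*M'$ whenever $M'$ is killed by $\mathcal{J}$ or is torsion-free.

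In the first case any non-zero element of $\mathcal{J}\cO_V$ works. In the second, \ref{S1} shows that $\theta$ acts trivially on the generic fiber of $v^*M'$, so $\theta-1$ takes values in the torsion submodule. By Zariski's main theorem, $V$ is open in $\Spec B$ for a domain $B$ finite over $U$. Since $U$ is reduced, $B$ is generically projective. So multiplication on $B$ by some non-zero-divisor $c'\in\Gamma(U,\cO_U)$ factors through a finite free module. Then multiplication by $c'$ on $M'|_U\otimes B$ factors through a torsion-free module. Hence $c'$ kills the torsion of $v^*M'$. Take for $c$ the product of the two elements.

\emph{Step 3: testing against idempotents.} Choose an Artinian quotient $C$ of $\cO_{V,v_0}$ in which $c^n\neq0$. Let $\xi\colon\Spec C\to\cZ$ be the induced morphism, and put $M=\xi_*\cO$. The morphism $\xi$ factors through the henselization $U^h$ of $U$ at $u$. By flat base change, sections of $M$ over $U^h$ are functions on $T=U^h\times_\cZ\Spec C$.

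Up to nilpotents, $T$ is a $G_x$-torsor over the strictly henselian scheme $U^h\times_\cZ BG_x$. The associated $\pi_0(G_x)$-torsor is trivial. So there is a locally constant map $|T|\to\pi_0(G_x)$ extending the canonical one on the fiber $G_x$ over $u$. For $\alpha\in\pi_0(G_x)$, let $1_\alpha$ be the corresponding idempotent function on $T$. Pull it back to $\xi^*M$, apply $\theta^i$, and then apply the counit $\xi^*M\to C$. The result is the value of $1_\alpha$ at the $C$-point of $T$ defined by $\theta^i$. This is $1$ if $\gamma^i\in\alpha$ and $0$ otherwise.

By Step 2, we conclude that $c^n(\gamma-1)^n=0$ in $C[\pi_0(G_x)]$. Hence $(\gamma-1)^n=0$ in $k[\pi_0(G_x)]$, and the order of $\gamma$ in $\pi_0(G_x)$ is a power of $p$.
\end{proof}

\section{Stacks quasi-finite over a projective variety}\label{sec:qf}

In this section $k$ is algebraically closed, $Y$ is a smooth projective variety, and $q\colon\cM\to Y$ is a smooth morphism of stacks whose fibers are topologically discrete. For a closed subset $Z\subseteq|\cM|$ with open complement $j$, let $\Gamma_ZE$ be the fiber of $E\to\RR j_*j^*E$. The next lemma replaces the estimate for open immersions that Neeman proves on separated schemes \cite{Nee}.

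\begin{lemma}\label{lem:support}
For each $G\in\Db(\cM)$ there is $G'\in\Db(\cM)$ such that $\ell_{G'}(\Gamma_ZG)<\infty$ for all closed $Z\subseteq|\cM|$.
\end{lemma}

\begin{proof}
Let $P$ be a strong generator of $\Db(Y)$ \cite{BvdB}. As $\cM$ is smooth, $G$ is perfect. Put $G'=G\otimes^{\mathbb{L}}q^*P$. If $Z=q^{-1}(W)$, then $\Gamma_ZG=G\otimes^{\mathbb{L}}q^*\Gamma_W\cO_Y$, and Lemma \ref{lem:colim} applies.

In general, use Noetherian induction on $Z$ and the Mayer--Vietoris triangle
\[
\Gamma_{Z\cap Z'}G\to\Gamma_ZG\oplus\Gamma_{Z'}G\to\Gamma_{Z\cup Z'}G.
\]
This reduces us to irreducible $Z$. Let $W$ be the closure of $q(Z)$. As the fibers of $q$ are discrete, $Z$ is an irreducible component of $q^{-1}(W)$. Let $Z'$ be the union of the other components. Then $Z\cap Z'\subsetneq Z$ and $Z\cup Z'=q^{-1}(W)$, so the triangle and Lemma \ref{lem:subadd} finish the proof.
\end{proof}

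\begin{proposition}\label{prop:qf}
If $\cM$ has quasi-finite and separated diagonal, then $\Db(\cM)$ has a strong generator.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.1]{HR18}, there are a representable, separated Nisnevich covering $e\colon\cW\to\cM$ of finite type and a finite faithfully flat morphism $\pi\colon V\to\cW$ with $V$ affine. The right adjoint of $\pi_*$ is exact and faithful, so $\pi_*\cO_V$ is a projective generator of $\operatorname{coh}(\cW)$. Its endomorphism algebra $\Lambda$ is finite over the finitely generated $k$-algebra $\Gamma(\cW,\cO_\cW)$. As $\cW$ has affine diagonal, $\Db(\cW)\simeq D^b(\operatorname{mod}\Lambda)$ by \cite[Theorem C.1]{HNR}. The main theorem of \cite{ELS} says that this category is smooth for any algebra over a perfect field that is finite over a finitely generated center. A smooth category has a strong generator \cite[\S3]{Lun}. Write $\Db(\cW)=\langle F\rangle_n$ with $F$ a coherent sheaf.

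The diagonal of $e$ is open and closed. So $F$ is a retract of $e^*e_*F$ by flat base change, and hence of $e^*G$ for some coherent $G\subseteq e_*F$. Thus $e^*E\in\langle e^*G\rangle_n$ for all $E\in\Db(\cM)$.

As $e$ is a Nisnevich covering, there are closed subsets $\emptyset=Z_0\subseteq\dots\subseteq Z_r=|\cM|$ such that $e$ has a section over each reduced stratum $S_i=Z_i\setminus Z_{i-1}$. Let $j\colon\cU\to\cM$ be the complement of $Z_{i-1}$, and put
\[
\Psi_iE=\operatorname{cone}(\Gamma_{Z_{i-1}}E\to\Gamma_{Z_i}E)=\RR j_*\Gamma_{S_i}j^*E.
\]
Some open substack $\cW'\subseteq e^{-1}(\cU)$ is an \'etale neighborhood of $S_i$ in $\cU$. Pullback to $\cW'$ is an equivalence on complexes supported on $S_i$ \cite[Theorem 4.2]{HR23}. So the exact functor $\Psi_i$ factors through $e^*$, and $\Psi_iE\in\langle\Psi_iG\rangle_n$. Now $E$ is an iterated extension of the $\Psi_iE$. With $G'$ as in Lemma \ref{lem:support}, we obtain
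\[
\ell_{G'}(E)\leq n\sum_{i=1}^r\ell_{G'}(\Psi_iG)<\infty,
\]
and this bound is independent of $E$.
\end{proof}

\section{D\'evissage}\label{sec:dev}

\subsection{Two lemmas on families}
In this subsection $k$ is algebraically closed. By Serre's criterion, a flat scheme of finite type over a smooth variety is normal if its generic fiber is smooth and all its fibers are reduced. The \textbf{strict transform} of $\cU\to Y$ along an alteration $Y'\to Y$ is the scheme-theoretic closure of the generic fiber in $\cU\times_YY'$.

\begin{lemma}\label{lem:rft}
Let $\cU\to Y$ be a morphism from a stack to a projective variety, with smooth generic fiber. There is an alteration $Y'\to Y$, with $Y'$ smooth and projective, such that the strict transform of $\cU$ is flat over $Y'$, and its normalization is flat over $Y'$ with geometrically reduced fibers.
\end{lemma}

\begin{proof}
The assertions are smooth-local on $\cU$, so we may assume that it is an affine scheme. The strict transform becomes flat after a blowup \cite[5.2.2]{RG}. By the reduced fiber theorem, after an alteration of the base there is a finite morphism to the strict transform that is an isomorphism on generic fibers, and whose source is flat with geometrically reduced fibers. See \cite{BLR}, and \cite[\S3.5]{Tem} for this formulation. These properties persist under further alterations, so we may make $Y'$ smooth and projective \cite[Theorem 4.1]{dJ}. The source of the finite morphism is then normal, so it is the normalization.
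\end{proof}

Condition \ref{S2} enters the proof of sufficiency through the next lemma. The group $N$ may have non-reduced fibers, and their affinizations need not be unipotent.

\begin{lemma}\label{lem:unip}
Let $S$ be a smooth affine $k$-scheme and $N\to S$ a flat group algebraic space. Assume that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the generic fibers of $N$ are smooth;
\item every geometric fiber has finite affinization, and its component group has order a power of $p$;
\item the normalization $\nu\colon\tilde N\to N$ is flat over $S$ with geometrically reduced fibers.
\end{enumerate}
Let $M$ be a quasi-coherent representation of $N$. Define $M_0=0$ and $M_{i+1}/M_i=(M/M_i)^N$. Then, for some $n$, the module $M/M_n$ is killed by a non-zero-divisor of $\Gamma(S,\cO_S)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the group $\tilde N$.} The morphism $\nu$ is finite and is an isomorphism on generic fibers. So a morphism to $N$ from a normal algebraic space that is flat over $S$ lifts uniquely to $\tilde N$. By (a) and (c), all fiber powers of $\tilde N$ over $S$ are normal. Hence $\tilde N$ is a group and $\nu$ is a homomorphism. By (c), $\tilde N$ is smooth.

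For a geometric point $s$, the map $\tilde N_s^0\to(N_s^0)_{\red}$ is an isogeny onto an anti-affine group. Regular functions on the source are integral over those on the target, so $\tilde N_s^0$ is anti-affine. These identity components form an open subgroup $\tilde N^0$, and $P=\tilde N/\tilde N^0$ is an \'etale group algebraic space over $S$ \cite[6.8.1]{LMB}.

We claim that the fibers of $P$ have order a power of $p$. It suffices to check this at $s\in S(k)$. By (b), it is enough to show that $\ker(\tilde N_s(k)\to N_s(k))$ has no element $h$ of prime order $l\neq p$. As $\tilde N$ is smooth and $l$ is invertible, such an $h$ lifts to an $l$-torsion element $\tilde h\in\tilde N(\widehat\cO_{S,s})$. The kernel of $N(\widehat\cO_{S,s})\to N_s(k)$ has a separated filtration whose quotients are $k$-vector spaces, so it has no $l$-torsion. Thus $\nu(\tilde h)=1$. Uniqueness of lifts gives $\tilde h=1$, a contradiction.

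\emph{Step 2: $\tilde N^0$ acts trivially on $M$.} For an $\cO_S$-module $L$, let $\Theta(L)$ be the kernel of evaluation at the identity, $\Gamma(\tilde N^0,\cO\otimes L)\to L$. The functor $\Theta$ is left exact and commutes with filtered colimits. It vanishes on all residue fields, since the fibers of $\tilde N^0$ are anti-affine. So it vanishes on every $\cO_S/\mathfrak{p}$, and hence on all modules. The coaction on $M$ is therefore trivial.

\emph{Step 3: $M$ has a finite filtration $(\tilde M_i)$ by $\tilde N$-submodules with trivial quotients.} In characteristic zero $P$ is trivial, and Step 2 suffices. Otherwise, use Noetherian induction on a closed subset $Z\subseteq S$ outside which $M$ vanishes. Choose a function $f$ such that $Z_f\neq\emptyset$ and $P$ is finite over $Z_f$, of order $r$. The kernel of $M\to M_f$ is handled by induction. The module $M_f$ is a union of representations over infinitesimal neighborhoods of $Z_f$. Over these neighborhoods $P$ is \'etale-locally a constant $p$-group of order $r$. The augmentation ideal of such a group over $\mathbb{F}_p$ has vanishing $r$th power. So the ascending filtration of $M_f$ by invariants stops after $r$ steps, and the same holds for its submodules.

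\emph{Step 4.} Choose a non-zero-divisor $c$ on $S$ that kills $\nu_*\cO_{\tilde N}/\cO_N$. Multiplication by $c$ on $\cO_N$ factors through $\nu_*\cO_{\tilde N}$. Hence $cL^{\tilde N}\subseteq L^N$ for every representation $L$ of $N$. Suppose that $c^i\tilde M_i\subseteq M_i$. Then $c^i$ maps the trivial module $\tilde M_{i+1}/\tilde M_i$ into $(M/M_i)^{\tilde N}$, and so $c^{i+1}\tilde M_{i+1}\subseteq M_{i+1}$. If $\tilde M_n=M$, it follows that $c^n$ kills $M/M_n$.
\end{proof}

\subsection{Strong generators}

\begin{proof}[Proof of Theorem \ref{thmA}]
The conditions are necessary by Propositions \ref{prop:S1} and \ref{prop:S2}. Assume that they hold. By Lemmas \ref{lem:closure} and \ref{lem:inherit}, we may take $k=\bar k$. Lemma \ref{lem:descent}, applied to the disjoint union of the reduced irreducible components, reduces us to integral stacks. By Lemma \ref{lem:rigid}, it therefore suffices to fix $g$ and treat the stacks satisfying \ref{S1} and \ref{S2} whose stabilizers all have dimension $g$. A non-empty such stack has dimension at least $-g$. We use induction on the dimension, and may again assume that $\cX$ is integral.

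\emph{Step 1: reduction to a smooth stack over a projective variety.} Some dense open $\cX^\circ\subseteq\cX$ is a gerbe over an affine variety $Y_0^\circ$. Let $Y_0$ be a projective closure of $Y_0^\circ$, and let $\cX_0\subseteq\cX\times Y_0$ be the closure of the graph. The generic fiber of $\cX_0\to Y_0$ contains a gerbe as a dense open substack. The complement has dimension less than $-g$, so it is empty. Hence this generic fiber is smooth.

Let $Y\to Y_0$ be given by Lemma \ref{lem:rft}, and let $\cX'$ be the normalization of the strict transform of $\cX_0$. It is finite over $\cX\times Y$. By Lemma \ref{lem:inherit}, it satisfies \ref{S1} and \ref{S2} and has $g$-dimensional stabilizers. A geometric fiber of $\cX'\to Y$ is reduced of dimension $-g$. Each rational point $x$ of this fiber gives a locally closed substack $BG_x$ of dimension $-g$. Its boundary has smaller dimension, and is therefore empty. So the fiber is a finite disjoint union of classifying stacks. Thus $\cX'\to Y$ is smooth with discrete fibers.

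The morphism $f\colon\cX'\to\cX$ is proper and representable. After shrinking $Y_0^\circ$, its restriction over $\cX^\circ$ is the pullback of a finite flat cover of the affine scheme $Y_0^\circ$. So $\cO_\cX$ is a retract of $\RR f_*\cO_{\cX'}$ on $\cX^\circ$. Let $\cZ$ be the reduced complement of $\cX^\circ$. By Verdier localization, $\cO_\cX$ lies in the thick subcategory generated by $\RR f_*\cO_{\cX'}$ and the coherent sheaves on $\cZ$. The induction hypothesis applies to $\cZ$. By Lemma \ref{lem:descent} for $\cX'\amalg\cZ\to\cX$, it suffices to treat $\cX'$. All of this remains true after base change along a further smooth projective alteration of $Y$.

\emph{Step 2: rigidification.} Since $\cX'\to Y$ is smooth with discrete fibers, there are an affine scheme $S$, \'etale over $Y$, and a surjective $Y$-morphism $S\to\cX'$. This morphism is flat by the fiberwise criterion. Let $\cN\subseteq I_{\cX'}$ be the scheme-theoretic closure of the anti-affine subgroup of the inertia of the generic gerbe. Its pullback $N$ to $S$ is the closure of the anti-affine subgroups of the generic stabilizers. Apply Lemma \ref{lem:rft} to $N\to Y$, make the resulting base change, and replace $S$ by an affine cover. We may then assume that $N$ is flat over $S$ and satisfies (a) and (c) of Lemma \ref{lem:unip}.

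By flatness, $N$ is a closed subgroup of the stabilizer group, and its fibers have dimension $g$. So each geometric fiber $N_s$ has the same reduced identity component as the stabilizer $G_s$, and $\pi_0(N_s)\subseteq\pi_0(G_s)$. Moreover, $|\cN|$ lies in the closure of $I^0_{\cX'}$. Thus \ref{S1} and \ref{S2} give hypothesis (b) of Lemma \ref{lem:unip}. The group $N\times_SN$ also satisfies (a)--(c), with normalization $\tilde N\times_S\tilde N$.

Let $\rho\colon\cX'\to\cM$ be the rigidification along $\cN$ \cite[Appendix A]{AOV}. Explicitly, $\cM$ is presented by the flat groupoid $(S\times_{\cX'}S)/N\rightrightarrows S$. The morphism $\rho$ is a gerbe, and $\cX'\times_\cM S=BN$. Since $\cN$ is closed and of relative dimension $g$, the inertia of $\cM$ is separated and quasi-finite. Hence so is the diagonal of $\cM$. Also, $\cM\to Y$ is smooth with discrete fibers. By Proposition \ref{prop:qf}, $\Db(\cM)$ has a strong generator $G_1$.

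\emph{Step 3: the relative diagonal.} We use a relative form of the argument with the diagonal from \cite{BvdB,Rou}. Put $\cX_2=\cX'\times_\cM\cX'$, with projections $p_1,p_2$, diagonal $\delta\colon\cX'\to\cX_2$, and structure morphism $\rho_2\colon\cX_2\to\cM$. Every $E\in\Db(\cX')$ is perfect. For $K\in\Dqc^b(\cX_2)$, set
\[
\Phi_K(E)=\RR p_{2*}(p_1^*E\otimes^{\mathbb{L}}K).
\]
The complex $\RR\delta_*\cO$ is bounded because $\delta$ is representable, and $\Phi_{\RR\delta_*\cO}(E)\cong E$.

Let $M$ be a cohomology sheaf of $\RR\delta_*\cO$. Define $M_0=0$ and $M_{i+1}/M_i=\rho_2^*\rho_{2*}(M/M_i)$. After the faithfully flat base change $S\to\cM$, this is the filtration of Lemma \ref{lem:unip} for the group $N\times_SN$. So some $M/M_n$ is killed by a non-zero ideal $\mathfrak{c}\subseteq\cO_Y$. We may use the same $\mathfrak{c}$ for all the finitely many $M$. Hence $\RR\delta_*\cO$ is a finite iterated extension of shifts of sheaves $K$ of two kinds.

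In the first kind, $K=\rho_2^*L$ for a quasi-coherent sheaf $L$ on $\cM$. Flat base change gives
\[
\Phi_K(E)\cong\rho^*\RR\rho_*(E\otimes^{\mathbb{L}}\rho^*L)\in\rho^*\Dqc^+(\cM).
\]
In the second kind, $K$ is killed by $\mathfrak{c}$. Let $i\colon\cZ'\to\cX'$ be the closed substack defined by $\mathfrak{c}$. Then $K$ is pushed forward from $p_2^{-1}(\cZ')$, so $\Phi_K(E)\in i_*\Dqc^+(\cZ')$ by the projection formula. Since $\dim\cZ'<\dim\cX$, the category $\Db(\cZ')$ has a strong generator $G_2$.

Put $G=\rho^*G_1\oplus i_*G_2$. In both cases Lemma \ref{lem:colim} bounds $\ell_G(\Phi_K(E))$ independently of $E$. By Lemma \ref{lem:subadd}, the same holds for $\ell_G(E)$. Thus $G$ is a strong generator of $\Db(\cX')$.
\end{proof}

\subsection{Classical generators}

\begin{proof}[Proof of Theorem \ref{thmB}]
The condition is necessary by Proposition \ref{prop:S1}. Assume that it holds. By Noetherian induction and Verdier localization, it suffices to treat some dense open substack of an integral $\cX$. So we may assume that $\cX$ is a gerbe over an integral affine scheme $S$, and we may shrink $S$. We may also pull back along a finite flat cover of $S$. Indeed, if $f$ is the resulting cover of $\cX$, then any $E$ is a retract of $f_*f^*E$.

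Pass to a finite extension of the function field of $S$ and spread out. We may then assume the following.
\begin{itemize}
\item $S$ is regular, and $\cX=BG$ for a flat group scheme $G$ over $S$.
\item There is a smooth closed subgroup $H\subseteq G$ with connected fibers such that $G/H$ is finite and flat over $S$.
\item The representation $P=\Gamma(G/H,\cO)$ has a filtration whose quotients $V_1,\dots,V_r$ are locally free with absolutely simple fibers.
\end{itemize}
For the last point, note that the invariant subspaces of given rank in $V_i$ form a scheme of finite type over $S$. If its generic fiber is empty, then it is empty after shrinking $S$.

Let $s\in S$, and let $W$ be a simple representation of $G_s$. The image of $H_s$ in $G_s^{\aff}$ is smooth, connected and contains no non-trivial torus, so it is unipotent. Hence $W$ has a non-zero $H_s$-invariant functional. By Frobenius reciprocity, $W$ embeds in $P_s$, and so $W\cong V_{i,s}$ for some $i$.

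We claim that $V=\bigoplus V_i$ is a classical generator. Use Noetherian induction on the support. It suffices to consider a coherent sheaf $M$ on $BG_{S'}$, where $S'\subseteq S$ is an integral closed subscheme. By the previous paragraph, $M$ is an iterated extension of the sheaves $V_i\otimes\cO_{S'}$ over a dense open subset of $S'$. These sheaves lie in the thick subcategory generated by $V$, since $S$ is regular and affine. So do the complexes with smaller support, by induction. Verdier localization now gives the claim.
\end{proof}

\subsection{Consequences and examples}

\begin{proof}[Proof of Corollary \ref{corC}]
For (1), condition \ref{S1} says that the stabilizers are finite, that is, that $\cX$ is Deligne--Mumford. The identity section of $I_\cX$ is then an open immersion with image $I^0_\cX$. It is closed exactly when the diagonal is separated.

For (2), the inertia is proper, so \ref{S1} holds. Over a discrete valuation ring, the closure of the identity component of the generic stabilizer has geometrically connected special fiber, by Zariski's connectedness theorem. So the constructible set $I^0_\cX$ is stable under specialization, and hence closed.

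For (3), apply Lemma \ref{lem:inherit}, and note that the closure of $I^0_{\cX\times\cY}$ projects into the closures of $I^0_\cX$ and $I^0_\cY$.
\end{proof}

\begin{example}
The stack of smooth curves of genus one is separated. So it has finite Rouquier dimension in every characteristic, although all its stabilizers are infinite. In characteristic zero, the universal vector extension $G$ of an elliptic curve is anti-affine \cite{Bri}. Hence $\Db(BG)$ has a strong generator. For the subgroup $\mathbb{G}_a\subseteq G$, the category $\Db(B\mathbb{G}_a)$ has a classical generator but no strong one.
\end{example}

\begin{example}\label{ex:doubled}
Let $G\to\mathbb{A}^1$ be the affine line with $m$ origins. It is an \'etale group scheme, with fiber $\mathbf{Z}/m$ at the origin and trivial fibers elsewhere. The stack $BG$ is smooth and Deligne--Mumford. The identity section is dense in $G$. So $\Db(BG)$ always has a classical generator, and it has a strong generator if and only if $m$ is a power of $p$.
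\end{example}

\begin{example}
Condition \ref{S2} is needed even when the diagonal is separated. Let $k=\mathbf{C}$. Take a family of genus two curves over a smooth pointed curve $(S,0)$, smooth away from $0$. Assume that the fiber at $0$ is an elliptic curve with two points glued, that their difference is not torsion, and that the total space has local equation $yz=t^2$ at the node. Let $G$ be the N\'eron model of the Jacobian. Its fiber at $0$ has two components, and the identity component is an anti-affine extension of the elliptic curve by $\mathbb{G}_m$. Both $BG$ and $BG^0$ are smooth, have separated diagonal, and satisfy \ref{S1}. By Theorem \ref{thmA}, the Rouquier dimension of $BG^0$ is finite and that of $BG$ is infinite.
\end{example}

\begin{thebibliography}{DLMP25}

\bibitem[ABIM10]{ABIM} L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller. Homology of perfect complexes. \emph{Adv. Math.}, 223:1731--1781, 2010.

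\bibitem[Aok21]{Aok} K.~Aoki. Quasiexcellence implies strong generation. \emph{J. Reine Angew. Math.}, 780:133--138, 2021.

\bibitem[AOV08]{AOV} D.~Abramovich, M.~Olsson, and A.~Vistoli. Tame stacks in positive characteristic. \emph{Ann. Inst. Fourier}, 58:1057--1091, 2008.

\bibitem[BLR95]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud. Formal and rigid geometry IV. The reduced fibre theorem. \emph{Invent. Math.}, 119:361--398, 1995.

\bibitem[Bri09]{Bri} M.~Brion. Anti-affine algebraic groups. \emph{J. Algebra}, 321:934--952, 2009.

\bibitem[BvdB03]{BvdB} A.~Bondal and M.~Van den Bergh. Generators and representability of functors in commutative and noncommutative geometry. \emph{Mosc. Math. J.}, 3:1--36, 2003.

\bibitem[DG70]{DG} M.~Demazure and P.~Gabriel. \emph{Groupes alg\'ebriques}. Masson, Paris, 1970.

\bibitem[dJ96]{dJ} A.~J. de~Jong. Smoothness, semi-stability and alterations. \emph{Publ. Math. IH\'ES}, 83:51--93, 1996.

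\bibitem[DL24]{DL} S.~Dey and P.~Lank. D\'evissage for generation in derived categories. arXiv:2401.13661, 2024.

\bibitem[DLM25]{DLM} T.~De~Deyn, P.~Lank, and K.~Manali Rahul. Descending strong generation in algebraic geometry. arXiv:2502.08629, 2025.

\bibitem[DLMP25]{DLMP} T.~De~Deyn, P.~Lank, K.~Manali Rahul, and F.~Peng. Regularity and bounded $t$-structures for algebraic stacks. Preprint, 2025.

\bibitem[ELS20]{ELS} A.~Elagin, V.~A. Lunts, and O.~M. Schn\"urer. Smoothness of derived categories of algebras. \emph{Mosc. Math. J.}, 20:277--309, 2020.

\bibitem[HLLP25]{HLLP} J.~Hall, A.~Lamarche, P.~Lank, and F.~Peng. Compact approximation and descent for algebraic stacks. arXiv preprint, April 2025.

\bibitem[HNR19]{HNR} J.~Hall, A.~Neeman, and D.~Rydh. One positive and two negative results for derived categories of algebraic stacks. \emph{J. Inst. Math. Jussieu}, 18:1087--1111, 2019.

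\bibitem[HP24]{HP} J.~Hall and K.~Priver. A generalized Bondal--Orlov full faithfulness criterion for Deligne--Mumford stacks. arXiv:2405.06229, 2024.

\bibitem[HR17]{HR17} J.~Hall and D.~Rydh. Perfect complexes on algebraic stacks. \emph{Compos. Math.}, 153:2318--2367, 2017.

\bibitem[HR18]{HR18} J.~Hall and D.~Rydh. Addendum to ``\'Etale d\'evissage, descent and pushouts of stacks''. \emph{J. Algebra}, 498:398--412, 2018.

\bibitem[HR23]{HR23} J.~Hall and D.~Rydh. Mayer--Vietoris squares in algebraic geometry. \emph{J. Lond. Math. Soc. (2)}, 107:1583--1612, 2023.

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly. \emph{Champs alg\'ebriques}. Springer, Berlin, 2000.

\bibitem[LP26]{LP} P.~Lank and F.~Peng. Remarks on diagonal dimension for algebraic stacks. arXiv:2605.13416, 2026.

\bibitem[Lun10]{Lun} V.~A. Lunts. Categorical resolution of singularities. \emph{J. Algebra}, 323:2977--3003, 2010.

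\bibitem[Nee21]{Nee} A.~Neeman. Strong generators in $\mathbf{D}^{\mathrm{perf}}(X)$ and $\mathbf{D}^b_{\mathrm{coh}}(X)$. \emph{Ann. of Math. (2)}, 193:689--732, 2021.

\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.}, 13:1--89, 1971.

\bibitem[Rou08]{Rou} R.~Rouquier. Dimensions of triangulated categories. \emph{J. $K$-Theory}, 1:193--256, 2008.

\bibitem[Sta]{Sta} The Stacks Project Authors. \emph{Stacks Project}. \url{https://stacks.math.columbia.edu}.

\bibitem[Tem10]{Tem} M.~Temkin. Stable modification of relative curves. \emph{J. Algebraic Geom.}, 19:603--677, 2010.

\end{thebibliography}

\end{document}
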